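\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\ucr}{cr}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\vol}{vol}
\newcommand{\TT}{\mathcal T}
\newcommand{\step}[1]{\medskip\noindent{\em #1.}}

\title[Quadratic decay of crossing numbers]{The decay of crossing numbers of sparse graphs \\ is at most quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fox and T\'oth, and later \v{C}ern\'y, Kyn\v{c}l and T\'oth, showed that a fixed proportion of the edges of a dense graph can be deleted at the cost of a constant factor in the crossing number. For sparse graphs, Balogh, Lea\~nos and Salazar obtained a partial analogue, in which the graph is irreducible and large, and the number of deleted edges is proportional to the crossing number. We determine the rate of decay, up to a constant factor, with no assumption on density, degrees or connectivity. Every graph with $m$ edges and crossing number $k$ contains, whenever $10\le r\le m$, a subdivision of a graph with at most $r$ edges and crossing number at least $ckr^2/m^2$, where $c>0$ is an absolute constant. The order of this bound is optimal throughout the range of the parameters, even for graphs of bounded average degree. It follows that from every large graph of minimum degree at least $3$ one can delete almost a third of the edges and keep a constant proportion of the crossing number. The fraction $1/3$ is best possible.
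\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We write $\ucr(G)$ for the {\em crossing number} of a graph $G$, the least number of crossings over all drawings of $G$ in the plane. Graphs are finite and may have parallel edges, but no loops. A graph $H$ is a {\em topological minor} of $G$ if $G$ contains a subdivision of $H$. In this case $\ucr(H)\le\ucr(G)$.

\subsection{The decay of crossing numbers}

The deletion of one badly chosen edge can bring an arbitrarily large crossing number down to zero. The problem of the {\em decay of crossing numbers} asks how much can be retained when the deleted edges are chosen well. It goes back to Richter and Thomassen~\cite{rt}, who showed that some edge $e$ always satisfies $\ucr(G-e)\ge(2/5)\ucr(G)-O(1)$. The coefficient was raised to $1/2-o(1)$ by Bar\'at and T\'oth~\cite{bt}, and recently to $2/3$ by Choi, Gauci, Hlin\v{e}n\'y, Masa\v{r}\'ik and Wesolek~\cite{choi}.

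Fox and T\'oth~\cite{ft} considered the deletion of many edges. They proved that from a large simple graph with $n$ vertices and $m\ge n^{1+\epsilon}$ edges one can delete $\epsilon m/24$ edges and keep a proportion $1/28-o(1)$ of the crossing number. \v{C}ern\'y, Kyn\v{c}l and T\'oth~\cite{ckt} showed that a proportion $1-\gamma$ can be kept if only $\epsilon\gamma m/1224$ edges are deleted. Both proofs use the density of the graph to find many short cycles.

\subsection{Sparse graphs and subdivisions}

Balogh, Lea\~nos and Salazar~\cite{bls} sought a counterpart of these results for sparse graphs. They observed that the literal counterpart is false. If $G-e$ is planar and $e$ is subdivided sufficiently often, then deleting any fixed proportion of the edges leaves a planar graph. They therefore considered $2$-connected {\em irreducible} graphs, in which no planar piece attached at two vertices can be replaced by parallel edges. For each $\epsilon>0$ they found $\gamma>0$ such that, if such a graph has crossing number $k$ and at least $m_0(\epsilon,k)$ edges, then $\gamma k$ edges can be deleted so that the crossing number stays above $(1/2-\epsilon)k$.

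Here the number of deleted edges is tied to $k$ and not to $m$. Moreover, graphs with more crossings than edges, such as cubic expanders, are not covered. As far as we know, it has remained open even for cubic graphs whether a fixed proportion of the edges can be deleted while a fixed proportion of the crossing number is kept.

We handle subdivisions differently. We allow all graphs, and measure the subgraph that remains by the number of edges it has after its vertices of degree $2$ are suppressed.

\subsection{The main result}

With this measure, the problem has one answer for all graphs and all amounts of deletion.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $G$ be a graph with $m$ edges, and let $r$ be an integer with $10\le r\le m$. Then $G$ has a topological minor $H$ with at most $r$ edges such that
\[
\ucr(H)\ \ge\ c\,\Bigl(\frac rm\Bigr)^2\ucr(G).
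\]
\end{theorem}

For a nonplanar graph with crossing number $k$, this guarantees a crossing number of order $1+kr^2/m^2$. Proposition~\ref{pro:sharp} shows that this is the correct order for all $k$, $m$ and $r$.

Theorem~\ref{thm:main} can also be read as an upper bound. If all topological minors of $G$ with at most $r$ edges have crossing number at most $t$, then $\ucr(G)\le t\,m^2/(cr^2)$. The case $r=10$, $t=0$ is Kuratowski's theorem.

In terms of deleted edges we obtain the sparse analogue of the Fox--T\'oth theorem.

\begin{theorem}\label{thm:delete}
Let $0<\epsilon\le1$, and let $G$ be a graph with $n$ vertices and $m\ge10/\epsilon$ edges. Then $G$ has a set $E_0$ of at least $(1-\epsilon)m-n$ edges such that $\ucr(G-E_0)\ge(c\epsilon^2/4)\ucr(G)$. In particular, if $G$ has minimum degree at least $3$, then $|E_0|\ge(1/3-\epsilon)m$.
\end{theorem}

The fraction $1/3$ cannot be increased, even for $3$-connected graphs (see Section~\ref{sec:conclusion}). We do not obtain an explicit value of $c$. When few edges are deleted, the results quoted above give far better constants for the graphs to which they apply.

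We close this section with an outline of the proof. Let $L$ be of order $m/r$. We look for a subgraph $H$ of cycle rank $O(m/L)$ such that a drawing of $H$ with $t$ crossings yields a drawing of $G$ with $O(L^2t)$ crossings. As in \cite{bls,ckt,ft,rt}, the missing edges are drawn alongside paths of $H$. About $L$ of them run beside each edge, which explains the factor $L^2$. The difficulty lies in the crossings that this creates next to vertices. Their number is usually at least of order $m$, and is much larger when there are vertices of large degree, whereas $\ucr(G)$ may be far smaller than $m$.

If $G$ can be made planar by deleting $O(m/L)$ edges, we choose $H$ so rigid that the crossing-free parts of any drawing of $H$ can be filled in with no new crossings. The planar tools for this are developed in Sections~\ref{sec:aux} and~\ref{sec:caps}. Section~\ref{sec:emb} contains the two routing lemmas that we need, and the construction is carried out in Section~\ref{sec:skew}. It is related in spirit to planarity certificates~\cite{egis}, to protrusion replacement~\cite{meta}, and to the use of $3$-connectivity in~\cite{cms}.

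If $\ucr(G)$ is much larger than $mL$, then $G$ may have no short cycles at all. In Section~\ref{sec:many} we choose $H$ as a forest together with the edges of a spectral sparsifier, as is done for ultrasparsifiers~\cite{kmst}. We then either route around all vertices of large degree, or use those vertices to exhibit many crossings directly.

In Section~\ref{sec:proofs} we chain the two constructions to cover the range between them. Section~\ref{sec:conclusion} contains the extremal examples and two questions.

\section{Auxiliary lemmas on planar graphs}\label{sec:aux}

Throughout, $a=O(b)$ and $b=\Omega(a)$ mean that $a\le Cb$ for an absolute constant $C$. The {\em cycle rank} $\beta(H)$ is $|E(H)|-|V(H)|$ plus the number of components of $H$. Deleting vertices of degree at most $1$, suppressing vertices of degree $2$ and discarding loops shows that
\begin{equation}\label{eq:rank}
\text{$H$ has a topological minor with at most $3\beta(H)$ edges and crossing number $\ucr(H)$.}
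\end{equation}

All $3$-connected graphs below are simple, and plane graphs are drawn on the sphere. In a subdivision of a $3$-connected graph, the {\em branch vertices} are the vertices of degree at least $3$, and the {\em branches} are the subdivided edges.

We use the following standard facts. A simple planar graph with $n$ vertices has at most $3n$ edges, and at most $2n$ if it is bipartite. The dual of a $3$-connected plane graph is $3$-connected. The face boundaries of a $3$-connected plane graph are induced nonseparating cycles, and two of them share at most a vertex or an edge.

\begin{lemma}\label{lem:frame}
Let $J$ be a $3$-connected graph and let $Z_0\subseteq V(J)$. Then $J$ contains a subdivision $W$ of a $3$-connected graph such that $\beta(W)\le3+2|Z_0|$ and every vertex of $Z_0$ is a branch vertex of $W$.
\end{lemma}

\begin{proof}
A subdivision of a $3$-connected graph remains one when we add a path whose ends do not lie on a common branch~\cite{bg}. Start with a subdivision $W$ of $K_4$, and treat the vertices $z\in Z_0$ in turn.

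If $z\notin V(W)$, take two paths from $z$ to $W$ that share only $z$. If their ends lie on a common branch, use their union to replace the part of that branch between the ends. Otherwise add their union to $W$. Now $z\in V(W)$.

If $z$ is an inner vertex of a branch with ends $u,v$, let $W^-$ be $W$ without the interior of this branch. By Perfect's form of Menger's theorem~\cite{perfect}, there are three paths from $z$ to $W^-$, pairwise sharing only $z$, two of which end in $u$ and $v$. Replace the branch by these three paths.

Now $z$ is a branch vertex, no branch vertex has been lost, and $\beta(W)$ has grown by at most $2$.
\end{proof}

The next lemma will be applied to a dual graph, in order to merge faces while preserving $3$-connectivity.

\begin{lemma}\label{lem:merge}
There is a constant $C_0\ge1$ with the following property. Let $s\ge1$, and let $J$ be a $3$-connected plane graph in which some vertices and faces, at most $s$ in total, are marked. If $|V(J)|>C_0s$, then there are an edge $ab$ and a set $D\supseteq\{a,b\}$ of unmarked vertices such that:
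\begin{enumerate}
\item[(i)] $J[D]$ is connected and $J-D$ is $2$-connected;
\item[(ii)] $J[D]-\{a,b\}$ has at most two components, and each of them has exactly one neighbour outside $D$;
\item[(iii)] no marked face has all its vertices in $D$, and at most one marked face has a vertex in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $6s$ vertices lie on two or more marked faces. Indeed, joining two marked faces through each such vertex gives a planar graph with at most $s$ vertices and edge multiplicities at most $2$. Let $Z_0$ consist of these vertices, the marked vertices, and two vertices of each marked face. Take $W$ from Lemma~\ref{lem:frame}, and let $Z\supseteq Z_0$ be its set of branch vertices.

The {\em parts} of $W$ are its branch vertices and the nonempty interiors of its branches. They are $O(s)$ disjoint connected subgraphs. Call an edge $ab$ of $J$ {\em safe} if $a,b\notin Z$, the vertices $a$ and $b$ do not lie in two different parts, and at most one marked face is incident with $a$ or $b$.

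Suppose that no edge is safe. For a marked face $\phi$, let $n_\phi$ be the number of parts meeting its boundary. The incidences between parts and marked faces form a simple bipartite planar graph, so $\sum_\phi n_\phi=O(s)$. At most $2n_\phi$ edges on the boundary of $\phi$ have an end in $Z$. The ends of any other boundary edge lie on no marked face besides $\phi$, and so they lie in different parts. Two parts cannot alternate around $\phi$, so there are at most $2n_\phi$ edges of this second kind. Hence the set $Y$ consisting of $Z$ and all vertices on marked faces has size $O(s)$.

An edge with no end in $Y$ must join two different parts. Thus every edge of $W$ has an end in $Y$, which gives $|V(W)|=O(s)$. Also, every edge of $J$ has an end in $Y\cup V(W)$. Each remaining vertex therefore has at least three neighbours in $Y\cup V(W)$, and by the bipartite Euler bound there are at most $2|Y\cup V(W)|$ such vertices. So $|V(J)|=O(s)$, a contradiction if $C_0$ is large.

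Let $ab$ be a safe edge. Deleting the interior of one branch from $W$ leaves a $2$-connected graph. Hence $Z$ is contained in a $2$-connected block $Q$ of the connected graph $J-\{a,b\}$. Put $D=V(J)\setminus V(Q)$. Each component $A$ of $J[D]-\{a,b\}$ has exactly one neighbour in $Q$, and so by $3$-connectivity it is adjacent to both $a$ and $b$. Three such components would give a $K_{3,3}$ minor. This proves (i) and (ii).

Every marked face has two vertices in $Q$. If it also has a vertex in $A$, then its boundary passes through two distinct neighbours of $A$, and hence through $a$ or $b$. Since $ab$ is safe, (iii) follows.
\end{proof}

For pieces with few attachments we use a finiteness argument of the kind familiar from protrusion replacement~\cite{meta}.

\begin{lemma}\label{lem:folio}
Let $R$ be a graph, and let $B$ be a set of at most four of its vertices. Then $R$ has a subgraph $R_0$ containing $B$, with $\beta(R_0)=O(1)$, such that:
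\begin{enumerate}
\item[(i)] if a graph $U$ meets $R$ only in vertices of $B$, and $R_0\cup U$ is planar, then $R\cup U$ is planar;
\item[(ii)] for every component $X$ of $R-B$, some component of $R_0-B$ is adjacent in $R_0$ to all the neighbours of $X$;
\item[(iii)] any two vertices of $B$ that are adjacent in $R$ are joined in $R_0$ by a path with no inner vertex in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard the vertices of $B$ as labelled roots. A {\em rooted minor} is obtained by deleting edges and non-roots, and contracting edges that do not join two roots. The {\em folio} of a rooted graph is the set of its simple rooted minors with at most ten vertices. There are finitely many folios. By the labelled version of the graph minor theorem~\cite{rs}, graphs with a given set of roots contain no infinite antichain under rooted minors. So there are only finitely many minor-minimal rooted graphs with each folio.

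Thus $R$ has a rooted minor $R'$ with $O(1)$ edges and the same folio as $R$. Let $R_0$ be a subgraph of $R$ from which $R'$ is obtained by contracting trees. Then $\beta(R_0)=\beta(R')=O(1)$, and $R_0$ also has the same folio as $R$.

Properties (ii) and (iii) follow by considering the rooted minors formed by a star whose leaves are roots, and by an edge between two roots. For (i), suppose that $R\cup U$ has a $K_5$ or $K_{3,3}$ minor. In $R$, delete the non-roots that lie in no branch set. Then contract edges inside branch sets, as long as they do not join two roots. Each surviving non-root is an entire branch set, so we obtain a rooted minor $R''$ of $R$ with at most ten vertices such that $R''\cup U$ is nonplanar. The simplification of $R''$ is a rooted minor of $R_0$. Hence $R_0\cup U$ is nonplanar.
\end{proof}

\section{Caps in $3$-connected planar graphs}\label{sec:caps}

If $K_0$ is a subgraph of a plane graph $K$, a {\em cap} is a face of $K_0$ that is not a face of $K$. Put $\ell=24C_0$. The following lemma thins out a $3$-connected plane graph so that every cap is light and passes through at most one troublesome vertex.

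\begin{lemma}\label{lem:caps}
Let $K$ be a $3$-connected plane graph whose edges have nonnegative weights with sum $w$. Let $B\subseteq V(K)$ be a set of roots, and let $L>0$. Then $K$ contains a subdivision $K_0$ of a $3$-connected graph, with $B\subseteq V(K_0)$ and $\beta(K_0)=O(1+|B|+w/L)$, such that every cap satisfies:
\begin{enumerate}
\item[(i)] the edges of $K$ in its closure have total weight at most $4L$;
\item[(ii)] its boundary contains at most $2\ell$ branch vertices;
\item[(iii)] at most one vertex on its boundary is a root or has degree greater than $\ell$ in $K_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $K$ itself meets all the requirements, except possibly the bound on $\beta$. Among the subgraphs that do so, let $K_0$ have the fewest faces. Let $J$ be the dual of the $3$-connected graph that $K_0$ subdivides, and put $n=|V(J)|=\beta(K_0)+1$. The {\em load} of a vertex of $J$ is the weight of the edges of $K$ in the closure of the corresponding face. The loads sum to at most $2w$.

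Call a connected set of vertices of $J$ a {\em heavy pocket} if it has at most three outside neighbours and total load greater than $L$. Take a maximal family of disjoint, inclusion-minimal heavy pockets. It has at most $2w/L$ members. For each member, mark one of its vertices and all its outside neighbours. Now every heavy pocket contains a marked vertex. Indeed, it contains a minimal heavy pocket $A$, which meets a member $A'$ of the family. Either $A=A'$, or $A\not\subseteq A'$ and $A$ contains an outside neighbour of $A'$.

Also mark every vertex of $J$ that has degree greater than $\ell$, or has load greater than $L$, or corresponds to a face incident with a root of degree $2$ in $K_0$. Finally, mark the faces of $J$ that correspond to roots or to vertices of degree greater than $\ell$ in $K_0$. Since $J$ has at most $3n$ edges, the number of marks is at most
\[
s=12n/\ell+O(1+|B|+w/L).
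\]
If $n\le C_0s$, then $n=O(1+|B|+w/L)$ by the choice of $\ell$, and we are done. So suppose that $n>C_0s$, and take $a,b,D$ from Lemma~\ref{lem:merge}.

Since $J[D]$ and $J-D$ are connected, the faces in $D$ form a disc bounded by a cycle. Erase the interior of this disc from $K_0$, and call the result $K_0'$. Contracting $D$ in $J$ and simplifying gives a $3$-connected graph $J'$, because $J-D$ is $2$-connected. The graph $K_0'$ is a subdivision of the dual of $J'$. Every root lies on a face not in $D$, so it belongs to $K_0'$.

The old caps that survive still satisfy (i)--(iii). Consider the new cap. The set $D$ consists of $a$, $b$ and at most two connected sets with three outside neighbours each. All of these are free of marks, so each has load at most $L$. This gives (i). The set $D$ has at most $2(\ell-1)+2$ outside neighbours, which gives (ii). Property (iii) follows from Lemma~\ref{lem:merge}(iii), since no face in $D$ is incident with a root of degree $2$ in $K_0$. As $K_0'$ has fewer faces than $K_0$, we have a contradiction.
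\end{proof}

\section{The embedding method: routing with few crossings}\label{sec:emb}

The embedding method goes back to Leighton~\cite{leighton}. We need a version in which vertices can be moved as well as edges.

A {\em routing} of $G$ in a graph $\Gamma$ sends each vertex $v$ of $G$ to a vertex $p(v)$ of $\Gamma$. It sends each edge $e=uv$ to a path $P_e$ from $p(u)$ to $p(v)$, called its {\em route}, which is a single vertex if $p(u)=p(v)$. A {\em meeting} of two distinct edges $e,f$ is a component of $P_e\cap P_f$ that does not contain $p(v)$ for any common end $v$ of $e$ and $f$.

\begin{lemma}\label{lem:embed}
Suppose that $G$ has a routing in $\Gamma$ with $\nu$ meetings in total, in which every edge of $\Gamma$ lies on at most $\mu$ routes. Then $\ucr(G)\le\mu^2\ucr(\Gamma)+\nu$.
\end{lemma}

\begin{proof}
Thicken an optimal drawing of $\Gamma$, so that vertices become discs and edges become bands. Regard the result as an abstract surface, whose image in the plane overlaps itself only at the crossings of $\Gamma$. Consider the drawings of $G$ on this surface in which each vertex $v$ lies in the disc of $p(v)$, each edge runs once through the discs and bands of its route, and all crossings lie in discs. Choose one with the fewest crossings.

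Let $Q$ be a component of $P_e\cap P_f$. Suppose that in the discs of $Q$ there are two crossings of $e$ with $f$, or one such crossing and a common end. Exchange the portions of $e$ and $f$ between these two points, separate the curves where they now touch, and cut out any loops. The routes are unchanged and the number of crossings drops, a contradiction.

So the drawing has at most $\nu$ crossings. In the plane, each crossing of $\Gamma$ adds at most $\mu^2$ more.
\end{proof}

The second lemma finds routes in a planar graph. It combines the duality between flows and metrics used by Biswal, Lee and Rao~\cite{blr} with the following theorem of Lee, Mendel and Naor~\cite{lmn}. If $d$ is the distance function of a connected planar graph with nonnegative edge lengths, then there is a map $\varphi$ from its vertices to a Euclidean space such that, for all $x$ and $y$,
\begin{equation}\label{eq:snow}
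d(x,y)\le\|\varphi(x)-\varphi(y)\|^2=O(d(x,y)).
\end{equation}

\begin{lemma}\label{lem:flow}
Let $\Gamma$ be a planar graph, and let $\mathcal A$ be a finite list of pairs of distinct vertices. Let $R_1,R_2,\ldots$ be finitely many paths in $\Gamma$, where $R_i$ has distinct ends $x_i,y_i$ and weight $s_i\ge0$. Put $b(v)=\sum_{i:\,v\in R_i}s_i$. Suppose that every real function $f$ on $V(\Gamma)$ satisfies
\[
\sum_{xy\in\mathcal A}(f(x)-f(y))^2\le\sum_is_i\,(f(x_i)-f(y_i))^2 .
\]
Then each pair in $\mathcal A$ can be joined by a random path so that the expected number $a(v)$ of these paths containing $v$ satisfies $\sum_va(v)^2=O(\sum_vb(v)^2)$.
\end{lemma}

\begin{proof}
Taking for $f$ the indicator of a component shows that each pair lies within one component. So we may assume that $\Gamma$ is connected. The attainable vectors $a$ form a polytope. Let $a$ be its point of least Euclidean norm, so that $\|a\|^2\le\langle a,a'\rangle$ for every attainable $a'$.

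Give each edge $uv$ the length $a(u)+a(v)$, and let $d$ be the resulting distance. The length of a path $P$ with at least one edge is between $\sum_{v\in P}a(v)$ and twice this sum. Let $a'$ come from joining each pair by a shortest path. Applying the hypothesis to each coordinate of the map $\varphi$ in \eqref{eq:snow}, we obtain
\[
\|a\|^2\le\langle a,a'\rangle\le\sum_{xy\in\mathcal A}d(x,y)=O\Bigl(\sum_is_i\,d(x_i,y_i)\Bigr)=O(\langle a,b\rangle).
\]
The Cauchy--Schwarz inequality gives $\|a\|=O(\|b\|)$.
\end{proof}

\section{Graphs of small skewness}\label{sec:skew}

The {\em skewness} $\sk(G)$ is the least number of edges whose deletion makes $G$ planar. From here on, $m$ and $L$ denote real numbers.

\begin{lemma}\label{lem:skew}
Let $1\le L\le m$, and let $G$ be a graph with at most $m$ edges and $\sk(G)\le2m/L$. Then $G$ has a subgraph $H$ with $\beta(H)=O(m/L)$ such that
\[
\ucr(G)=O(L^2\ucr(H))\qquad\text{and}\qquad\sk(G)=O(L\ucr(H)).
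\]
\end{lemma}

\begin{proof}
Put $N=m/L$. We simplify $G$, cut it into $O(N)$ pieces, thin out each piece, and then show how to restore what was removed.

\step{Reductions}
Give each edge the weight $w(e)=1$. For a weighted graph $G$, let $G^w$ be obtained by replacing each edge $e$ with $w(e)$ parallel copies. An {\em attachment} of a subgraph $A$ is a vertex of $A$ incident with an edge not in $A$. We apply the following operations to connected subgraphs $A$ for as long as possible, discarding isolated vertices. The second is a weighted form of the blob reduction in~\cite{bls}.
\begin{enumerate}
\item[(R1)] If $A$ is planar, has at least one edge, and has at most one attachment, delete its edges.
\item[(R2)] Suppose that $A$ has at least two edges and weight $w(A)\le L$, that its attachments are among two distinct vertices $u,v$ of $A$, and that $A+uv$ is planar. Replace $A$ by an edge $uv$ of weight $w(A)$.
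\end{enumerate}
Neither operation decreases $\ucr(G^w)$ or $\sk(G^w)$. This is clear for (R1). After (R2), some optimal drawing has the $w(A)$ copies of the new edge side by side. We can then draw $A^w$ close to $u$ without crossings, and let its edges to $v$ follow these copies. Similarly, a smallest planarizing set contains all of these copies or none. In the first case we delete $A^w$, and in the second we draw it as above.

The reduced graph is a topological minor of the original one. So we may assume that $G$ is reduced and nonempty, with weights at most $L$ and total weight at most $m$. It suffices to bound $\ucr(G^w)$ and $\sk(G^w)$.

Let $F$ consist of a planarizing set of at most $2N$ edges, together with all edges of weight greater than $L/2$. Then $|F|\le4N$. The planar graph $P=G-F$ is simple by (R2). The ends of the edges of $F$ are {\em terminals}.

\step{The pieces}
Decompose $P$ into blocks, apply Tutte's decomposition~\cite{tutte} to each block, and triangulate the cycles that arise. This gives a tree-decomposition $(\TT,(V_t))$ of $P$ with the following properties.
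\begin{enumerate}
\item[(T1)] Each adhesion set $V_s\cap V_t$, for $st\in E(\TT)$, has at most two vertices.
\item[(T2)] Each torso is $3$-connected or has at most three vertices. (The {\em torso} of $t$ is $P[V_t]$ with its adhesion sets made complete.)
\item[(T3)] If an adhesion set is $\{x,y\}$, then each of the two sides of the corresponding separation contains an $xy$-path.
\end{enumerate}
By (T3), the torsos are topological minors of $P$, and hence planar. Assign each edge of $P$ to a node whose bag contains both its ends.

We choose a set $M$ of $O(N)$ nodes as follows. Root $\TT$ and work upwards. Put a node in $M$ whenever the weight accumulated at it, and not yet cut off by $M$, exceeds $L$. Add the root, and for each terminal add a node whose bag contains it. Finally, close $M$ under least common ancestors. Each component of $\TT-M$ then carries weight at most $L$ and has at most two neighbours in $M$.

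Suppose that a component of $\TT-M$ has only one neighbour $t\in M$. We claim that its bags are contained in $V_t$. Otherwise the vertices of these bags outside $V_t$ induce a nonempty subgraph of $P$ without terminals. Let $A$ consist of one of its components and the incident edges. Then $w(A)\le L$, and all attachments of $A$ lie in one adhesion set. If $A$ has at most one attachment, (R1) applies. If it has two, $x$ and $y$, then $A+xy$ is planar by (T3), and (R2) applies. This proves the claim. We delete all such components and reassign their edges to $t$. By (T3), this does not change the torso of $t$.

Contract each remaining component of $\TT-M$ to a single node, whose bag is the union of its bags, and call these nodes {\em thin}. The new tree has $O(N)$ nodes and still satisfies (T1) and (T3). Let $P_t$ be the graph on $V_t$ formed by the edges assigned to $t$. Let $B_t$ be the set of {\em roots} of $t$, namely the vertices of $V_t$ that are terminals or lie in another bag. Then $\sum_t|B_t|=O(N)$, and every edge of $G$ at a vertex of $V_t\setminus B_t$ belongs to $P_t$. A thin node has $|B_t|\le4$ and $w(P_t)\le L$.

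\step{The subgraph $H$}
For each node $t$ we choose a subgraph $H_t\subseteq P_t$ containing $B_t$.
\begin{itemize}
\item If $t\in M$ and $|V_t|\le3$, let $H_t=P_t$.
\item If $t$ is thin, let $H_t$ be given by Lemma~\ref{lem:folio} for $P_t$ and $B_t$.
\item Otherwise $t$ has a $3$-connected torso $K$. Call the edges of $K$ not in $P_t$ {\em virtual}, and give them weight $0$. Apply Lemma~\ref{lem:caps} with the roots $B_t$, and let $H_t=K_0\cap P_t$.
\end{itemize}
Both ends of a virtual edge are roots. So, by Lemma~\ref{lem:caps}(iii), no virtual edge lies in the closure of a cap. Let $H$ be the union of $F$ and all the $H_t$. Then
\[
\beta(H)\le|F|+\sum_t\bigl(\beta(H_t)+|B_t|\bigr)=O(N).
\]

Two roots that are connected in $P_t$ are connected in $H_t$. For a thin node this follows from Lemma~\ref{lem:folio}(ii) and (iii). In a $3$-connected torso, a path through a cap can be rerouted along its boundary. Now let $xy$ be a virtual edge of the torso of $t$. Either $xy$ is an edge of another piece, or (T3) applies. In both cases $x$ and $y$ are connected by the pieces in one component of the tree minus $t$, and these pieces meet $V_t$ only in $x$ and $y$. Therefore
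\begin{equation}\label{eq:virtual}
\text{$H$ contains an $xy$-path with no inner vertex in $V_t$.}
\end{equation}

The edges missing from $H$ lie in {\em sites}, which are of two kinds.
\begin{itemize}
\item For a thin node $t$, the graph $P_t$ is a site. Its {\em guard} is $H_t$, and its {\em track} is $V(H_t)\setminus B_t$.
\item For a cap, the subgraph of the torso in its closure is a site. Its {\em guard} is the boundary cycle $C$. Its {\em apex} $h$ is the exceptional vertex of Lemma~\ref{lem:caps}(iii), or any vertex of $C$ if there is none. Its {\em track} is $V(C)\setminus\{h\}$.
\end{itemize}
Every site has weight at most $4L$, every edge of $H$ lies in at most two guards, and tracks contain no roots.

Fix a drawing of $H$ with $\tau=\ucr(H)$ crossings. A site is {\em hit} if some edge of its guard is crossed. At most $4\tau$ sites are hit. Let $G'$ be the union of $H$ and all sites that are not hit.

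\begin{claim}\label{cla:free}
$\ucr(G')\le\tau$.
\end{claim}

\begin{proof}
Consider a cap that is not hit, with guard $C\subseteq K_0$ and apex $h$. The graph $K_0-V(C)$ is nonempty and connected, and it contains an end of every edge of $K_0$ not on $C$. The cycle $C$ is drawn as a simple closed curve that nothing crosses. By \eqref{eq:virtual}, all nonvirtual edges of $K_0$ not on $C$ therefore lie on the same side of this curve. Call it the {\em outer} side, and call the other side {\em inner}.

Every edge of $H$ at a vertex of $C-h$ belongs to $K_0$. Hence there is a thin crescent along the inner side of $C$, tapering to $h$ at both ends, whose interior is disjoint from the drawing. The site can be drawn in this crescent without crossings. Indeed, take the closed cap, and remove from one of the faces of the site at $h$ a small open disc bounded by a loop at $h$. What remains is homeomorphic to the crescent.

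These crescents can be chosen with disjoint interiors. If two guards $C,C'$ come from different torsos, they share at most a common apex, and it suffices to make the crescents thin. If they come from the same torso, then the inner side of $C$ misses $C'$, and its closure contains an edge of $C$ on the outer side of $C'$. So the inner sides of $C$ and $C'$ are disjoint. Thus all caps that are not hit can be filled in with no new crossings.

Next we restore the thin sites that are not hit, one at a time. Turn the crossings of the current drawing into vertices. The guard $H_t$ is unaffected, so we obtain a planar graph $H_t\cup U$, where $U$ meets $P_t$ only in roots. By Lemma~\ref{lem:folio}(i), $P_t\cup U$ is planar. In a plane drawing of it, each of the added vertices becomes a crossing or a removable touching of the same two edges as before. So no new crossings appear, and uncrossed guards stay uncrossed.
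\end{proof}

Deleting the edges of $G$ not in $G'$, and one edge for each crossing of $G'$, leaves a planar graph. Hence $\sk(G^w)\le4\tau\cdot4L+L\tau=17L\tau$. It remains to prove the following.

\begin{claim}\label{cla:hit}
$\ucr(G^w)=O(L^2\tau)$.
\end{claim}

\begin{proof}
We route $G^w$ in $G'$. For a hit cap with guard $C$ and apex $h$, send all vertices of the site not on $C$ to one vertex of $C-h$. Route the copies of its edges not on $C$ along $C$, using $h$ only when $h$ is an end of the edge.

For a hit thin site $P_t$, fix a spanning tree in each component of $H_t-B_t$. Send all vertices of a component $X$ of $P_t-B_t$ to one vertex of the component provided by Lemma~\ref{lem:folio}(ii). Edges inside $X$ get trivial routes. Edges from $X$ to a root are routed along the fixed tree, followed by a single edge. Edges between roots are routed as in Lemma~\ref{lem:folio}(iii), again using the fixed trees.

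Call the edges of $G^w$ treated so far {\em diverted}. Send every other vertex to itself, and route every other edge along the edge of which it is a copy. Each edge of $G'$ lies on at most $9L$ routes. Any two routes intersect in at most four components. For routes in two caps of the same torso, this holds because two face boundaries of $K_0$ meet in a path, if at all.

If a vertex $x$ lies on the route of $e$, then either $x$ is an end of $e$ that is sent to itself, or $e$ is diverted and $x$ lies in the track of its site. So every meeting involves a diverted edge of some hit site $\sigma$, and a second edge whose route meets the track of $\sigma$. Given $\sigma$, there are at most $4L$ choices for the first edge.

There are $O(L)$ choices for the second edge. If $\sigma$ is thin, it must be a copy of an edge of $\sigma$. If $\sigma$ is a cap, it is a copy of an edge of $K_0$ incident with the track, or of an edge in a cap whose boundary meets the track. By Lemma~\ref{lem:caps}(ii) and (iii), there are $O(1)$ such caps, and $O(1)$ such edges of $K_0$ outside the guard of $\sigma$. Each has weight at most $4L$.

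Thus there are $O(L^2\tau)$ meetings. The claim follows from Lemma~\ref{lem:embed} and Claim~\ref{cla:free}.
\end{proof}

This completes the proof of Lemma~\ref{lem:skew}.
\end{proof}

The bound on the skewness lets us drop the hypothesis of Lemma~\ref{lem:skew} when $G$ has at most linearly many crossings.

\begin{corollary}\label{cor:linear}
Let $1\le L\le m$, and let $G$ be a graph with at most $m$ edges. Then $G$ has a subgraph $H$ with $\beta(H)=O(m/L)$ and $\min\{\ucr(G),m\}=O(L^2\ucr(H))$.
\end{corollary}

\begin{proof}
If $\sk(G)\le2m/L$, apply Lemma~\ref{lem:skew}. Otherwise delete edges one at a time until the skewness equals $\lceil m/L\rceil$, which is at most $2m/L$. Lemma~\ref{lem:skew} applied to this subgraph gives $m/L=O(L\ucr(H))$.
\end{proof}

\section{Graphs with many crossings per edge}\label{sec:many}

The {\em volume} $\vol(X)$ of a set $X$ of vertices is the sum of their degrees. We first set aside a few vertices, and group the others into connected sets.

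\begin{lemma}\label{lem:cells}
Let $1\le L\le m$ and $\Delta\ge L$, and let $G$ be a graph with at most $m$ edges. Then there is a set $S$ of at most $2m/\Delta$ vertices, and a partition of $V(G)\setminus S$ into sets of the following two kinds:
\begin{enumerate}
\item[(i)] {\em small components}, which are components of $G-S$ of volume less than $L$;
\item[(ii)] $O(m/L)$ {\em cells}, with $\sum_X\vol(X)^2=O(m\Delta)$. Each cell $X$ has a spanning tree $T_X\subseteq G$ and a {\em centre} $z_X$ such that every component of $T_X-z_X$ has volume at most $2L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a depth-first search forest of $G$. Call a vertex {\em heavy} if its descendants, itself included, have volume at least $L$. The heavy vertices form a rooted forest with at most $2m/L$ leaves. The other vertices split into {\em legs}, the maximal sets of descendants of volume less than $L$. Legs are connected. Every edge joins a vertex to one of its ancestors, so all outside neighbours of a leg are heavy.

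For a set $S$ of heavy vertices, let $\Lambda(S)$ be the union of the legs whose outside neighbours all lie in $S$. Choose $S$ to maximize $\vol(S)+\vol(\Lambda(S))-\Delta|S|$. The maximum is nonnegative, so $|S|\le2m/\Delta$. The legs in $\Lambda(S)$ are our small components. By maximality, every set $S'$ of heavy vertices outside $S$ satisfies
\[
\vol(S')+\vol\bigl(\Lambda(S\cup S')\setminus\Lambda(S)\bigr)\le\Delta|S'|.
\]
By the fractional form of Hall's theorem, we can distribute the volume of each remaining leg among its neighbours outside $S$ so that no vertex receives more than $\Delta$, its own degree included.

Assign each such leg to one neighbour, independently at random, with probabilities proportional to this distribution. Let $y_v$ be the degree of $v$ plus the volume of the legs assigned to $v$. Then $\mathbb E\,y_v\le\Delta$ and $\operatorname{Var}y_v\le L\,\mathbb E\,y_v$. So some assignment satisfies $\sum_vy_v^2\le2m(\Delta+L)$. Fix it.

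The heavy vertices outside $S$ can be partitioned into at most $2m/L+|S|$ paths. Cut these paths into segments, making each vertex with $y_v>L$ a segment by itself. Cut what remains greedily into segments on which $y$ sums to at most $2L$. This uses $O(m/L)$ segments. Each segment, together with its legs, is a cell. If the segment is a single vertex, we take it as the centre. Otherwise the cell has volume at most $2L$, and any centre will do.
\end{proof}

We call the vertices of $S$ {\em hubs}. If many connected sets are adjacent to three or more hubs, we can find the required subgraph directly. The sampling argument below is a variant of an incidence count in~\cite{choi}.

\begin{lemma}\label{lem:tripods}
Let $S\subseteq V(G)$, and let $\mathcal X$ be a family of disjoint connected vertex sets of $G-S$. Let $h(X)$ be the number of vertices of $S$ adjacent to $X$, and let $M\ge4|S|$ be a positive integer. If $\sum_{X\in\mathcal X}\max\{h(X)-2,0\}\ge4M$, then $G$ has a subgraph $H$ with $\beta(H)\le3M$ and $\ucr(H)\ge M^2/(8|S|)$.
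\end{lemma}

\begin{proof}
For each $X$, take a rooted spanning tree of $G[X]$, and attach each adjacent hub to it as a leaf by one edge. Choose a lowest vertex with at least three hubs below it. Some of its child subtrees together contain three or four hubs. Their union with the chosen vertex contains a {\em tripod}, that is, a subdivision of $K_{1,3}$ whose leaves are hubs. Remove these child subtrees and repeat. We obtain at least $(h(X)-2)/4$ edge-disjoint tripods, no two of which share a hub.

Let $H$ be the union of $M$ of the tripods so obtained. It consists of a forest and $3M$ further edges, so $\beta(H)\le3M$.

Take an optimal drawing of $H$, and select each tripod independently with probability $q=4|S|/M$. For each crossing between two different selected tripods, discard one of them. Suppose that $M'$ tripods remain. Their drawing, with the hubs removed, has at most $M'$ connected components, and each component comes from a single set $X$. Contracting these components gives a simple bipartite planar graph with $3M'$ edges and at most $M'+|S|$ vertices. Hence $M'\le2|S|$. Taking expectations gives $qM-q^2\ucr(H)\le2|S|$, which is the stated bound.
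\end{proof}

We also use the sparsification theorem of Batson, Spielman and Srivastava~\cite{bss}. The edges of any graph $Q$ can be given weights $s_e\ge0$, at most $4|V(Q)|$ of them nonzero, so that every real function $f$ on $V(Q)$ satisfies
\begin{equation}\label{eq:bss}
\sum_{e=xy}(f(x)-f(y))^2\le\sum_{e=xy}s_e(f(x)-f(y))^2\le9\sum_{e=xy}(f(x)-f(y))^2 .
\end{equation}

\begin{lemma}\label{lem:many}
There is a constant $C_1\ge1$ with the following property. Let $1\le L\le m$, and let $G$ be a graph with at most $m$ edges and $\ucr(G)\ge C_1mL$. Then $G$ has a subgraph $H$ with $\beta(H)=O(m/L)$ and $\ucr(G)=O(L^2\ucr(H))$.
\end{lemma}

\begin{proof}
We show that for every $\Delta\ge L$ there is a subgraph $H$ with $\beta(H)=O(m/L)$ such that
\begin{equation}\label{eq:goal}
\ucr(H)=\Omega(m\Delta/L^2)\qquad\text{or}\qquad\ucr(G)=O(L^2\ucr(H)+m\Delta).
\end{equation}
The lemma follows on taking $\Delta=\ucr(G)/(C_1m)$, where $C_1\ge1$ is at least twice the constant in the second alternative.

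Apply Lemma~\ref{lem:cells}. Subdivide each edge between two hubs, and regard the new vertices as small components. Small components now have volume at most $2L$ each, and $O(m)$ in total. Put $M=\lceil8m/L\rceil$. Then $M\ge4|S|$, and $M^2/|S|=\Omega(m\Delta/L^2)$ if $S\ne\emptyset$.

If the cells and small components satisfy the hypothesis of Lemma~\ref{lem:tripods}, the first alternative in \eqref{eq:goal} holds. It also holds if there are $M$ different pairs of hubs, each of which is the neighbourhood of a small component. In that case $G$ contains a subdivision of a simple graph with $|S|$ vertices and $M$ edges, whose crossing number is at least $M^3/(64|S|^2)\ge M^2/(16|S|)$ by the Crossing Lemma~\cite{acns,leighton}. So we assume that neither case occurs.

Fewer than $4M$ small components are adjacent to three or more hubs. We regard these as cells, which preserves the conclusions of Lemma~\ref{lem:cells}(ii). There are $O(m/L)$ pairs $(X,h)$ consisting of a cell and an adjacent hub.

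We delete the small components adjacent to at most one hub. Each can be drawn separately, so this lowers $\ucr(G)$ by $O(mL)$. The remaining small components can be grouped into $O(m/L)$ {\em bundles}. Each bundle has volume at most $4L$ and consists of components with the same two neighbours. For each bundle, select a path between these two hubs through one of its components, and call one inner vertex of this path the {\em centre} of the bundle.

\step{The subgraph $H$}
Partition the edge-ends in each cell $X$ into $O(1+\vol(X)/L)$ {\em groups} of size at most $4L$. Do this so that all edge-ends in one component of $T_X-z_X$ lie in the same group.

Form a graph $Q$ whose vertices are the groups and the pairs $(X,h)$ above. An edge of $G$ between two different cells joins the groups of its ends. An edge between a cell $X$ and a hub $h$ joins the group of its end in $X$ to $(X,h)$. Then $|V(Q)|=O(m/L)$. Take weights $s_e$ as in \eqref{eq:bss}, and call $e$ {\em chosen} if $s_e>0$. We draw three conclusions from \eqref{eq:bss}.
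\begin{enumerate}
\item[(a)] The chosen edges at a group have total weight at most $36L$. Those at a cell $X$ have total weight at most $9\vol(X)$. To see this, take for $f$ the indicator of a group.
\item[(b)] The chosen edges between $X$ and $h$ have total weight at least the number of edges between $X$ and $h$. To see this, take the indicator of $(X,h)$.
\item[(c)] The first inequality of \eqref{eq:bss} holds for every function $f$ on the cells, with both sums restricted to the edges between different cells. To see this, give the value $f(X)$ to all groups of $X$ and to all pairs $(X,h)$.
\end{enumerate}

Let $H$ consist of the hubs, the centres, the selected paths of the bundles, the chosen edges, and the paths in the trees $T_X$ from the ends of chosen edges to the centres. It is a forest with $O(m/L)$ further edges, so $\beta(H)=O(m/L)$.

\step{Drawing $G$}
In an optimal drawing of $H$, turn the crossings into vertices. Then suppress all vertices of degree $2$ other than hubs and centres, and discard any loops. The resulting plane graph $\Gamma$ has $\ucr(H)+O(m/L)$ vertices that are not hubs.

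Extend each chosen edge $e$ along the trees $T_X$ to the centres of its cells. This gives a walk in $\Gamma$ between two centres, or between a centre and a hub. The walk contains a path $R_e$ with the same ends and with no hub as an inner vertex.

For $x\in V(\Gamma)\setminus S$, let $b(x)$ be the sum of $s_e$ over the paths $R_e$ that contain $x$. By (a), $b(z_X)\le9\vol(X)$. Every edge of $H$, and every vertex of a cell other than its centre, is used only by chosen edges at one group. So $b(x)\le72L$ at all other vertices of $\Gamma-S$, including the crossings. Therefore
\begin{equation}\label{eq:load}
\sum_xb(x)^2=O\bigl(L^2\ucr(H)+mL+m\Delta\bigr)=O\bigl(L^2\ucr(H)+m\Delta\bigr).
\end{equation}

We now define a random routing of $G$ in $\Gamma$. Send each hub to itself, and each vertex of a cell or bundle to its centre. Choose the routes independently, as follows. By the {\em load} of a vertex we mean the expected number of routes that contain it.
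\begin{itemize}
\item Edges inside a cell or bundle get trivial routes. Edges from a bundle to a hub follow the selected path. These edges contribute load at most $\vol(X)$ at $z_X$, and at most $8L$ elsewhere in $\Gamma-S$.
\item An edge between a cell $X$ and a hub $h$ follows $R_e$, where $e$ is a chosen edge between $X$ and $h$, picked with probability proportional to $s_e$. By (b), these edges contribute load at most $b(x)$ at each $x\notin S$.
\item The edges between different cells are routed in $\Gamma-S$ by Lemma~\ref{lem:flow}. Its hypothesis holds by (c), for the paths $R_e$ of the chosen edges between cells. The squares of the resulting loads sum to $O(\sum_xb(x)^2)$.
\end{itemize}
Let $\lambda(x)$ be the total load of $x$. By \eqref{eq:load}, $\sum_{x\notin S}\lambda(x)^2=O(L^2\ucr(H)+m\Delta)$.

A hub lies on the route of an edge only if it is an end of that edge. So every meeting contains a vertex outside $S$. By independence, the expected number of meetings is at most $\sum_{x\notin S}\lambda(x)^2$. Since $\Gamma$ is planar, Lemma~\ref{lem:embed} gives the second alternative in \eqref{eq:goal}.
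\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:delete}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $k=\ucr(G)$. We first show that, whenever $1\le L\le m$, the graph $G$ has a subgraph of cycle rank $O(m/L)$ and crossing number $\Omega(k/L^2)$. If $k\le C_1m$, this follows from Corollary~\ref{cor:linear}. If $k\ge C_1mL$, it follows from Lemma~\ref{lem:many}.

In the remaining case, $L_1=k/(C_1m)$ lies between $1$ and $L$. Apply Lemma~\ref{lem:many} with $L_1$, and then \eqref{eq:rank}. We obtain a topological minor $G_1$ of $G$ with $\ucr(G_1)=\Omega(k/L_1^2)$ and with at most $m_1=C_2m/L_1$ edges, where $C_2\ge1$ is an absolute constant. Note that $m_1=C_2k/(C_1L_1^2)$. Hence
\[
\min\{\ucr(G_1),m_1\}=\Omega(k/L_1^2).
\]
Now apply Corollary~\ref{cor:linear} to $G_1$, with $m_1$ and $L_2=L/L_1$ in place of $m$ and $L$. This is allowed, since $1\le L_2\le m_1$. We obtain a subgraph of $G_1$ with cycle rank $O(m_1/L_2)=O(m/L)$ and crossing number $\Omega(k/(L_1L_2)^2)=\Omega(k/L^2)$. A subdivision of it lies in $G$, as required.

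By \eqref{eq:rank}, there is therefore a constant $C_3\ge1$ such that, whenever $1\le L\le m$, the graph $G$ has a topological minor with at most $C_3m/L$ edges and crossing number $\Omega(k/L^2)$. If $r\ge C_3$, take $L=C_3m/r$.

If $10\le r<C_3$, then $(r/m)^2k\le C_3^2$, because $k\le m^2$. In this case we take for $H$ a copy of $K_5$ or $K_{3,3}$ given by Kuratowski's theorem, or the empty graph if $G$ is planar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delete}]
Apply Theorem~\ref{thm:main} with $r=\lfloor\epsilon m\rfloor$, which is at least $10$ and at least $\epsilon m/2$. A subdivision of $H$ in $G$ has at most $r+n$ edges, since each subdividing vertex adds one edge. Let $E_0$ consist of all other edges of $G$. Then $|E_0|\ge(1-\epsilon)m-n$ and $\ucr(G-E_0)\ge(c\epsilon^2/4)\ucr(G)$. If $G$ has minimum degree at least $3$, then $n\le2m/3$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

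Theorem~\ref{thm:main} is sharp, up to the constant, for every ratio between the crossing number and the number of edges.

\begin{proposition}\label{pro:sharp}
Let $q$ and $w$ be positive integers. Let $G$ be obtained from $K_{3,3}$ by replacing each edge with a path of length $q$, and then each edge of these paths with $w$ parallel edges. Then $G$ has $m=9qw$ edges and crossing number $k=w^2$. Every topological minor of $G$ with at most $r$ edges has crossing number at most $2+162\,kr^2/m^2$.
\end{proposition}

\begin{proof}
A drawing of $K_{3,3}$ with one crossing shows that $\ucr(G)\le w^2$. Conversely, in any drawing of $G$, choose one edge from each parallel class uniformly at random. We obtain a subdivision of $K_{3,3}$, so two chosen edges cross. Each crossing survives with probability at most $1/w^2$. Hence $\ucr(G)\ge w^2$.

A subdivision of a graph with at most $r$ edges has cycle rank at most $r$. If it lies in $G$, then each of the nine paths has a parallel class in which at most $1+r/q$ edges remain. Letting two such classes cross gives a drawing with at most $(1+r/q)^2\le2+162\,kr^2/m^2$ crossings.
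\end{proof}

Subdividing every edge of these graphs once gives simple examples of average degree less than $4$.

To see that the fraction $1/3$ in Theorem~\ref{thm:delete} is best possible, take a M\"obius ladder, that is, a cycle of even length $n\ge6$ together with its $n/2$ main diagonals. This graph is cubic, $3$-connected and nonplanar, and deleting any edge of the cycle makes it planar. So every set of more than $m/3$ edges destroys all of its crossing number.

Two questions remain. First, when $k$ is small compared with $m$, the examples in Proposition~\ref{pro:sharp} depend on vertices of large degree. For graphs of bounded degree, is there always a topological minor with $k^{O(1)}$ edges and crossing number $\Omega(k)$?

Second, our constant $c$ is not explicit, because Lemma~\ref{lem:folio} relies on the graph minor theorem, and the proof is wasteful in other places as well. What proportion of the crossing number can be kept when $\delta m$ edges are deleted from a $3$-connected graph and $\delta$ is small? In particular, can it be taken arbitrarily close to the value $2/3$ known for a single edge~\cite{bls,choi}, up to an additive constant?

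\begin{thebibliography}{99}

\bibitem{acns} M.~Ajtai, V.~Chv\'atal, M.~Newborn and E.~Szemer\'edi, Crossing-free subgraphs, {\em Ann. Discrete Math.} 12 (1982), 9--12.

\bibitem{bls} J.~Balogh, J.~Lea\~nos and G.~Salazar, On the decay of crossing numbers of sparse graphs, {\em J. Graph Theory} 80 (2015), 226--251. arXiv:1203.0510.

\bibitem{bt} J.~Bar\'at and G.~T\'oth, Improvement on the crossing number of crossing-critical graphs, {\em Discrete Comput. Geom.} 67 (2022), 595--604.

\bibitem{bg} D.~Barnette and B.~Gr\"unbaum, On Steinitz's theorem concerning convex 3-polytopes and on some properties of planar graphs, in {\em The Many Facets of Graph Theory}, Lecture Notes in Math. 110, Springer, 1969, 27--40.

\bibitem{bss} J.~Batson, D.~Spielman and N.~Srivastava, Twice-Ramanujan sparsifiers, {\em SIAM J. Comput.} 41 (2012), 1704--1721.

\bibitem{blr} P.~Biswal, J.~R.~Lee and S.~Rao, Eigenvalue bounds, spectral partitioning, and metrical deformations via flows, {\em J. ACM} 57 (2010), Article 13.

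\bibitem{meta} H.~Bodlaender, F.~Fomin, D.~Lokshtanov, E.~Penninkx, S.~Saurabh and D.~Thilikos, (Meta) kernelization, {\em J. ACM} 63 (2016), Article 44.

\bibitem{ckt} J.~\v{C}ern\'y, J.~Kyn\v{c}l and G.~T\'oth, Improvement on the decay of crossing numbers, {\em Graphs Combin.} 29 (2013), 365--371.

\bibitem{choi} I.~Choi, J.~B.~Gauci, P.~Hlin\v{e}n\'y, T.~Masa\v{r}\'ik and A.~Wesolek, The crossing number of crossing-critical graphs revisited, arXiv:2611.40340 (2026).

\bibitem{cms} J.~Chuzhoy, Y.~Makarychev and A.~Sidiropoulos, On graph crossing number and edge planarization, {\em Proc. SODA 2011}. arXiv:1010.3976.

\bibitem{egis} D.~Eppstein, Z.~Galil, G.~Italiano and T.~Spencer, Separator based sparsification. I. Planarity testing and minimum spanning trees, {\em J. Comput. System Sci.} 52 (1996), 3--27.

\bibitem{ft} J.~Fox and Cs.~T\'oth, On the decay of crossing numbers, {\em J. Combin. Theory Ser. B} 98 (2008), 33--42.

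\bibitem{kmst} A.~Kolla, Y.~Makarychev, A.~Saberi and S.-H.~Teng, Subgraph sparsification and nearly optimal ultrasparsifiers, {\em Proc. STOC 2010}, 57--66.

\bibitem{lmn} J.~R.~Lee, M.~Mendel and A.~Naor, Metric structures in $L_1$: dimension, snowflakes, and average distortion, {\em European J. Combin.} 26 (2005), 1180--1190.

\bibitem{leighton} F.~T.~Leighton, {\em Complexity Issues in VLSI}, MIT Press, 1983.

\bibitem{perfect} H.~Perfect, Applications of Menger's graph theorem, {\em J. Math. Anal. Appl.} 22 (1968), 96--111.

\bibitem{rt} R.~B.~Richter and C.~Thomassen, Minimal graphs with crossing number at least $k$, {\em J. Combin. Theory Ser. B} 58 (1993), 217--224.

\bibitem{rs} N.~Robertson and P.~Seymour, Graph minors. XXIII. Nash-Williams' immersion conjecture, {\em J. Combin. Theory Ser. B} 100 (2010), 181--205.

\bibitem{tutte} W.~T.~Tutte, {\em Connectivity in Graphs}, University of Toronto Press, 1966.

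\end{thebibliography}

\end{document}
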